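\documentclass[letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\jBra}[1]{\langle #1\rangle}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}{Remark}

\begin{document}
\title[Rigidity of KP-I coherent states]{On the rigidity of coherent states of the generalized KP-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the generalized Kadomtsev--Petviashvili equation
$$\partial_x\left(\partial_t u+\partial_x^3u+\partial_x f(u)\right)=\partial_y^2u$$
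with an arbitrary smooth nonlinearity $f(u)=O(u^2)$. We prove that a solution with bounded derivatives which decays like $\jBra{(x,y)}^{-1-\epsilon}$ in a frame moving with a supercritical velocity is an exact solitary wave. In particular, there are no breathers with such velocities. The solution may have any size, and we use neither complete integrability nor any information about the solitary waves. The proof has two parts. We first show that, although the solution has an algebraic tail, its time derivative in the moving frame decays faster than any power. We then show that the time derivative vanishes, using Carleman estimates that hold uniformly in the time frequency.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
A \emph{coherent state} of a dispersive equation is a solution that remains localized for all time in some moving frame. The soliton resolution conjecture suggests that coherent states should normally be solitary waves. Rigidity statements of this kind, known as Liouville theorems, are a key step in many proofs of asymptotic stability.

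The question is particularly delicate when the solitary waves decay only algebraically. The two classical examples are the Benjamin--Ono soliton and the lump of the KP-I equation. For Benjamin--Ono, Stewart~\cite{Stewart} proved that a solution bounded by $\jBra{x-ct}^{-1-\epsilon}$ with $c>0$ is in fact bounded by $\jBra{x-ct}^{-2}$, like a soliton, and left open whether it must be one. Complete integrability has since settled the long time behavior of that equation: see Gassot, G\'erard and Miller~\cite{GGM} for decaying data, and Badreddine, Killip and Vi\c{s}an~\cite{BKV} and Frank and Read~\cite{FR} for data in $L^2$. These arguments rest on the Lax pair. For nonintegrable equations, the available Liouville theorems typically assume that the solution is close to a ground state, and they use the spectral theory of the linearized operator; see~\cite{MM,KM,CMPS}.

In this paper we remove both restrictions for the generalized KP-I equation
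\begin{equation}\label{eqn:KP}
\partial_x\left(\partial_t u+\partial_x^3u+\partial_x f(u)\right)=\partial_y^2u,\qquad z=(x,y)\in\bbR^2.
\end{equation}
The choice $f(u)=3u^2$ gives the integrable KP-I equation, with the lump solution
\begin{equation}\label{eqn:lump}
u=4\,\frac{3-(x-t)^2+y^2}{(3+(x-t)^2+y^2)^2},
\end{equation}
whose stability was studied by Liu and Wei~\cite{LW}. For general $f$, no integrable structure is available. De Bouard and Saut~\cite{dBS1,dBS2} showed that for $f(u)=u^k$ there are solitary waves of finite energy when $k=2,3,4$, that they decay like $|z|^{-2}$, and that there are none when $k\geq5$. Much less is known about time-dependent coherent states. De Bouard and Martel~\cite{dBM} excluded them for KP-II, and Mendez, Mu\~noz, Poblete and Pozo~\cite{MMPP} excluded breathers of zero speed for KP-I. Both results concern regimes without solitary waves.

The group velocities of the linear part of~\eqref{eqn:KP} are $(\eta^2/\xi^2-3\xi^2,-2\eta/\xi)$, and they satisfy $c_1\leq c_2^2/4$. We call a velocity $\bc=(c_1,c_2)$ \emph{supercritical} if $c_1>c_2^2/4$. This is the range in which lumps travel, and it corresponds to the condition $c>0$ for Benjamin--Ono. Our result is the following (see Theorem~\ref{thm:main} for the precise statement).

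\begin{thm}[Main theorem, rough version]
For every nonlinearity, a smooth solution of~\eqref{eqn:KP} that is localized in a frame moving with a supercritical velocity is a solitary wave.
\end{thm}

The one-dimensional analogue is false, since the modified KdV equation has breathers traveling to the right~\cite{AM}. The proof must therefore make essential use of the transverse variable.

Our approach follows the proofs of absence of embedded eigenvalues by Kato~\cite{Kato} and Froese and Herbst~\cite{FH}, in which decay is improved until it contradicts unique continuation. Alexakis and Schlue~\cite{AS} used a related strategy to show that time-periodic vacuum spacetimes are stationary near infinity. There are three obstacles in our setting. First, the operator has order four. Such operators can have embedded eigenvalues even for compactly supported potentials~\cite{FSWY}, and their eigenfunctions can decay at exceptional exponential rates, as shown by Herbst and Skibsted~\cite{HS}. Second, the potential depends on time and decays only algebraically, so it couples all time frequencies and gives no exponential gain. Third, we assume no recurrence in time, so the time frequencies may accumulate at $0$. At frequency $0$ localized solutions really do exist, namely the spatial derivatives of a lump.

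\subsection{Main results}

\begin{thm}\label{thm:main}
Let $f\in C^\infty(\bbR)$ satisfy $f(0)=f'(0)=0$, and let $c_1>c_2^2/4$. Suppose $u\in C^\infty(\bbR\times\bbR^2)$ is a real solution of~\eqref{eqn:KP}, each of whose derivatives is bounded, and that
\begin{equation}\label{eqn:hyp}
|u(t,z)|\lesssim\jBra{z-\bc t}^{-1-\epsilon}
\end{equation}
for some $\epsilon>0$. Then $u(t,z)=Q(z-\bc t)$ for a function $Q$ with $|Q(z)|\lesssim\jBra{z}^{-2}$.
\end{thm}

Condition~\eqref{eqn:hyp} is the decay hypothesis of~\cite{Stewart}, and~\eqref{eqn:lump} shows that the rate $\jBra{z}^{-2}$ is sharp. The theorem applies to focusing, defocusing and mixed nonlinearities, and it does not require the solitary waves to be unique, nondegenerate or stable.

Equation~\eqref{eqn:KP} is invariant under $u\mapsto u(t,x+by+b^2t,y+2bt)$. Taking $b=c_2/2$ reduces us to $\bc=(c,0)$ with $c=c_1-c_2^2/4>0$. The scaling $u\mapsto u(c^{-3/2}t,c^{-1/2}x,c^{-1}y)$, which replaces $f$ by $f/c$, then reduces us to $\bc=(1,0)$. In the moving frame, $w(t,x,y)=u(t,x+t,y)$ satisfies
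\begin{equation}\label{eqn:frame}
Pw=D_x^2f(w),\qquad P=\partial_t\partial_x+\partial_x^4-\partial_x^2-\partial_y^2,\qquad D_x=-i\partial_x.
\end{equation}
Theorem~\ref{thm:main} will follow from a statement about the linearization of~\eqref{eqn:frame}. Let $\cB$ be the space of smooth functions on $\bbR\times\bbR^2$ all of whose derivatives (including the function itself) lie in $L^\infty_tL^2_z$. We say that $w\in\cB$ is \emph{tight} if $\sup_t\|w(t)\|_{L^2(|z|>R)}\to0$ as $R\to\infty$.

\begin{thm}\label{thm:linear}
Let $V(t,z)$ be smooth with bounded derivatives, and suppose $|V|\lesssim\jBra{z}^{-1-\epsilon}$ for some $\epsilon>0$. If $w\in\cB$ is tight and $v=\partial_tw$ satisfies
\begin{equation}\label{eqn:lin}
Pv=D_x^2(Vv),
\end{equation}
then $v=0$.
\end{thm}

Here $V$ and $w$ may be complex valued. As a consequence, no solitary wave has an internal mode.

\begin{cor}\label{cor:modes}
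Let $Q$ be as in Theorem~\ref{thm:main}, with $\bc=(1,0)$, and let $V=f'(Q)$. Then~\eqref{eqn:lin} has no solution $e^{i\tau t}\psi(z)$ with $\tau\in\bbR\setminus\{0\}$ and $0\neq\psi\in L^2(\bbR^2)$.
\end{cor}

\begin{rmk}
As in~\cite{Stewart}, the frame moves with constant velocity. We do not treat general trajectories, and we do not prove soliton resolution. We also use the smoothness of the symbol of $P$, so the argument does not cover the KP equation with Benjamin--Ono dispersion.
\end{rmk}

\subsection{Sketch of the proof}
The symbol of $P$ is
$$P(\tau,\zeta)=\xi^4+\xi^2+\eta^2-\tau\xi,\qquad\zeta=(\xi,\eta).$$
For each $\tau\neq0$ it is a strictly convex function of $\zeta$ with a negative minimum. Thus every nonzero time frequency can radiate.

The first part of the proof is a decay bootstrap in the spirit of~\cite{Tao,Stewart}, applied to $v=\partial_tw$ instead of $w$. Consider the part of $v$ at time frequency $\lambda\leq1$. In the region $|z|\gg\lambda^{-1}$ we can integrate the equation in from infinity along the flow of linear waves, which loses one power of $|z|$. In the region $|z|\lesssim\lambda^{-1}$ the equation is essentially elliptic and allows multipole tails, like the tail of the lump. We exclude these using a weighted inequality for $P$ which is uniform in $\tau$, and we sum in $\lambda$ using the fact that $v$ is a time derivative. Since $V$ gains $1+\epsilon$ powers of $|z|$, iteration shows that $v$ decays faster than any power. We can then write $v=D_x^2\phi$, where $\phi$ decays rapidly and
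\begin{equation}\label{eqn:ineq}
|P\phi|\lesssim\jBra{z}^{-1-\epsilon}|D_x^2\phi|.
\end{equation}

The second part shows that $\phi=0$. The same weighted inequality, with control of its constants, gives decay like $\exp(-c|z|^{1/4})$. We cannot hope to continue with arbitrarily strong radial exponential weights, because the complex zeros of $\xi\mapsto P(\tau,\xi,0)$ produce evanescent waves along the $x$ axis. However, $\xi^4+\xi^2-\tau\xi$ has no positive critical value, so there is no such barrier in the $y$ direction. We therefore use weights with long elliptical level sets, whose slope stays below a fixed small $\kappa$ in the $x$ direction and is arbitrarily large in the $y$ direction. These give decay like $\exp(-(\kappa^2x^2+\sigma^2y^2)^{1/2})$ for every $\sigma$. A last estimate, with the weight $e^{\sigma y}$, absorbs the potential on the whole plane once $\sigma$ is large.

\subsection{Plan of the paper}
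\begin{itemize}
\item Section~\ref{sec:prelim} contains notation, a pseudolocality lemma, and some identities for $P$.
\item In Section~\ref{sec:lin} we prove the linear estimate for the region $|z|\gg\lambda^{-1}$.
\item In Section~\ref{sec:carl} we prove the Carleman estimates.
\item In Section~\ref{sec:proof} we establish rapid decay, then unique continuation, and finally the main theorems.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}
We write $r=|z|$, $D=-i\nabla_z$ and $D_t=-i\partial_t$, and we use the same letter for a polynomial in $(\tau,\zeta)$ and for the corresponding operator. Derivatives $P^{(\alpha)}$ of the symbol are taken in $\zeta$ only. Unmarked norms are those of $L^2(\bbR^3)$, and $\langle g,h\rangle=\int g\bar h$. A \emph{test function} is a smooth $\phi$ such that $\jBra{z}^N\partial^\alpha\phi\in L^2(\bbR^3)$ for all $N$ and all space-time multi-indices $\alpha$.

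To measure spatial decay, we set $\Omega_R=\{R\leq\jBra{z}\leq2R\}$ for $R\geq1$ and
$$\|g\|_R=\sup_{t_0}R^{-1/2}\|g\|_{L^2([t_0,t_0+R]\times\Omega_R)}.$$
Clearly $\|g\|_R\leq\|g\|_{L^\infty_tL^2_z}$, and convolution in $t$ with an $L^1$ function is bounded for $\|\cdot\|_R$. For $T\gtrsim R$ we have
\begin{equation}\label{eqn:window}
\|\jBra{(t-t_0)/T}^{-1}g\|_{L^2(\bbR\times\Omega_R)}\lesssim T^{1/2}\|g\|_R.
\end{equation}

\subsection{Fourier multipliers}
We write $m\in S(\lambda)$ if $m(\tau,\zeta)$ is smooth and $|\partial^\alpha m|\lesssim_\alpha\lambda^{-|\alpha|}$ for all $\alpha$, and we denote the associated space-time multiplier by $\widetilde m$.

\begin{lemma}\label{lem:loc}
If $m\in S(\lambda)$, then $\widetilde m$ preserves $\cB$, and for every $M\geq1$,
$$\|\widetilde mg\|_R\lesssim_M\sup_{R/2\leq R'\leq2R}\|g\|_{R'}+(\lambda R)^{-M}\|g\|_{L^\infty_tL^2_z}.$$
The constant depends linearly on finitely many of the bounds for $m$.
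\end{lemma}
\begin{proof}
Split the kernel smoothly into a piece supported in $|(t,z)|\leq R/10$ and pieces supported in $|(t,z)|\sim2^j\gtrsim R$. The first piece is bounded on $L^2(\bbR^3)$ and gives the first term. The multiplier of the $j$th piece is the convolution of $m$ with a bump of width $2^{-j}$ whose moments all vanish, so it is $O((\lambda2^j)^{-M})$. This piece only involves $g$ on a time interval of length $O(2^j)$, so it contributes $(2^j/R)^{1/2}(\lambda2^j)^{-M}\|g\|_{L^\infty_tL^2_z}$. Summing gives the estimate. The same splitting with $R=1$ bounds $\widetilde mg$ in $L^2([t_0,t_0+1]\times\bbR^2)$ uniformly in $t_0$. Applying this to the derivatives of $g$ shows that $\cB$ is preserved.
\end{proof}

\subsection{Identities for the operator $P$}
Let
$$B=4\xi^3-\tau,\qquad X=\nabla_\zeta P=(2\xi+B,\,2\eta).$$
Direct computation gives the polynomial identities
\begin{align}
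X\cdot X-4P&=B^2+12\xi^4,\label{eqn:id1}\\
\xi^2+\eta^2&=P+3\xi^4-\xi B.\label{eqn:id2}
\end{align}
We collect the derivatives that appear in our estimates as
$$\cD'\phi=(\nabla_z\phi,\,D_x^2\phi,\,B\phi),\qquad\cD\phi=(\phi,\,\cD'\phi).$$
By the Leibniz rule, if $\psi=\psi(z)$ satisfies $|\nabla^k\psi|\lesssim R^{-k}$ with $R\geq1$, and $\chi=\chi(t)$, then
\begin{equation}\label{eqn:comm}
|[P,\psi]\phi|\lesssim R^{-1}|\cD'\phi|+R^{-2}|\phi|,\qquad[P,\chi]\phi=\chi'\partial_x\phi.
\end{equation}
The next identity is a positive commutator estimate in the sense of Mourre~\cite{Mourre}.

\begin{lemma}
Let $\mathcal M=z\cdot X-6iD_x^2=2z\cdot D+xB-6iD_x^2$. For every test function $h$,
\begin{equation}\label{eqn:mourre}
\im\langle Ph,\mathcal Mh\rangle=\tfrac12\|Bh\|^2+6\|D_x^2h\|^2.
\end{equation}
\end{lemma}
\begin{proof}
The Fourier transform of $\mathcal Mh$ is $i\operatorname{div}_\zeta(X\hat h)-6i\xi^2\hat h$, and $\operatorname{div}X=4+12\xi^2$. After an integration by parts, the left side equals
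$$\int\left(\tfrac12\operatorname{div}(PX)-(4+6\xi^2)P\right)|\hat h|^2=\tfrac12\int(|X|^2-4P)|\hat h|^2.$$
Now use~\eqref{eqn:id1}.
\end{proof}

\section{Linear estimates}\label{sec:lin}

The following proposition says that a solution which does not radiate loses only one power of decay relative to its source. It is a variant of Agmon's division lemma~\cite{Agmon} for functions that are merely bounded in time.

\begin{prop}\label{prop:far}
Let $b>1$, $0<\delta\leq1/2$ and $\lambda>0$. Suppose $v,F\in\cB$ have time frequencies in $\{\lambda/2\leq|\tau|\leq2\lambda\}$, that $v$ is tight, and that
$$Pv=D_x^2F,\qquad\|F\|_{L^\infty_tL^2_z}\leq1,\qquad\|F\|_R\leq R^{-b}\quad\text{for }R\geq1.$$
\begin{enumerate}
\item[(i)] If $\lambda\leq1$, there is a smooth $\phi$, with all derivatives bounded on $\bbR\times K$ for each compact $K$, such that $P\phi=F$, $D_x^2\phi=v$, and
\begin{equation}\label{eqn:far}
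\lambda\|\phi\|_R+\|\cD'\phi\|_R\lesssim R^{1-b}\qquad\text{for }R\geq\lambda^{-1-\delta}.
\end{equation}
\item[(ii)] If $\lambda\geq1$, then $\|v\|_R\lesssim\lambda^CR^{1-b}$ for $R\geq1$.
\end{enumerate}
The constants depend only on $b$ and $\delta$.
\end{prop}

\begin{proof}
We give the proof of (i), and then indicate the changes for (ii).

\emph{Frequency decomposition.} On the set $\Sigma=\{P=0,\ |\tau|\sim\lambda\}$ we have $|\zeta|\lesssim\lambda$. By~\eqref{eqn:id1}, $|X|\gtrsim\lambda$ wherever $|\tau|\sim\lambda$ and $|P|\ll\lambda^2$. The polynomials $\lambda^{-2}P(\lambda\tau,\lambda\zeta)$ have uniformly bounded coefficients. We can therefore write $1=m_0+m_1+\dots+m_J$ near $\{\lambda/2\leq|\tau|\leq2\lambda\}$, with $J=O(1)$ and $m_j\in S(\lambda)$, in such a way that
\begin{itemize}
\item on the support of $m_0$ we have $|\tau|\sim\lambda$ and $|P|\gtrsim\lambda^2+|\zeta|^2+\xi^4$;
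\item for $j\geq1$, $m_j$ is supported in a ball of radius $\ll\lambda$ centered on $\Sigma$, and on this ball $|e\cdot X|\sim\lambda$ for two orthogonal unit vectors $e=e_1,e_2$.
\end{itemize}
(Take $e_1,e_2$ at an angle $\pi/4$ to the value of $X$ at the center.) We construct $\phi_j$ with $P\phi_j=\widetilde m_jF$ and $D_x^2\phi_j=\widetilde m_jv$, and we let $\phi=\sum\phi_j$. Note that for $R\gtrsim\lambda^{-1-\delta}$, the error $(\lambda R)^{-M}$ in Lemma~\ref{lem:loc} is $O(R^{-b})$ if $M$ is large.

\emph{The elliptic part.} Let $\phi_0$ be obtained from $F$ by the multiplier $m_0/P$. The multipliers that produce $\lambda^2\phi_0$ and $\lambda\cD'\phi_0$ belong to $S(\lambda)$. By Lemma~\ref{lem:loc}, the left side of~\eqref{eqn:far} for $\phi_0$ is $O(\lambda^{-1}R^{-b})=O(R^{1-b})$.

\emph{The propagating parts.} Fix $j\geq1$ and $e\in\{e_1,e_2\}$. Use coordinates $s=z\cdot e$, $s'=z\cdot e^\perp$, with dual variables $\varsigma,\varsigma'$. By the implicit function theorem, for $(\tau,\varsigma')$ near the projection of the ball we can factor
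$$P=E\cdot(\varsigma-\omega(\tau,\varsigma')),$$
where $\omega$ is real, $E$ is a polynomial in $\varsigma$, and $|E|\sim\lambda$ on the ball. We extend $\omega$ to a smooth real function with $|\nabla\omega|\lesssim1$. Let $g$ be obtained from $F$ by the multiplier $m_j/E$, and let $v_j=\widetilde m_jv$. Then
\begin{equation}\label{eqn:ode}
(D_s-\omega(D_t,D_{s'}))v_j=D_x^2g.
\end{equation}
Since $\lambda m_j/E\in S(\lambda)$, we have $\|g\|_R\lesssim\lambda^{-1}R^{-b}$ for $R\gtrsim\lambda^{-1-\delta}$, and $\|g\|_R\lesssim_\lambda R^{-b}$ for all $R$.

Fix $t_0$, and let $\cH_S$ be the space of functions of $(t,s')$ with norm $\|\jBra{(t-t_0)/S}^{-1}h\|_{L^2}$. The unitary group $U(s)=e^{is\omega(D_t,D_{s'})}$ satisfies $\|[t,U(s)]\|_{L^2\to L^2}\lesssim|s|$. It is therefore uniformly bounded for $|s|\lesssim S$ on the dual of $\cH_S$, and hence on $\cH_S$. By Cauchy--Schwarz and~\eqref{eqn:window}, summing over dyadic $R$,
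\begin{equation}\label{eqn:slab}
\int_{\jBra{s}\sim S}\|g(s)\|_{\cH_S}\,ds\lesssim S^{1/2}\Big(\sum_{R\gtrsim S}R\|g\|_R^2\Big)^{1/2}\lesssim\lambda^{-1}S^{1-b}
\end{equation}
for $S\gtrsim\lambda^{-1-\delta}$. For all $S\geq1$, the same bound holds with a constant depending on $\lambda$. Define
$$\phi^\pm(s)=-i\int_0^{\pm\infty}U(-s_1)g(s+s_1)\,ds_1.$$
We split the integral into the dyadic regions $\jBra{s+s_1}\sim S$ and use that the $\cH_S$ norm increases with $S$. Since $b>1$, the integral converges in $\cH_1$, and for $\pm s\geq0$ we get
\begin{equation}\label{eqn:slice}
\|\phi^\pm(s)\|_{\cH_1}\lesssim_\lambda1,\qquad\|\phi^\pm(s)\|_{\cH_R}\lesssim\lambda^{-1}R^{1-b}\quad\text{if }\jBra{s}\gtrsim R\geq\lambda^{-1-\delta}.
\end{equation}
Differentiating $\phi^\pm$ amounts to differentiating $g$, that is, to changing the multiplier $m_j/E$. The symbols of $\cD'$ are $O(\lambda)$ on the ball, so $\cD'\phi^\pm$ satisfies the second bound in~\eqref{eqn:slice} without the factor $\lambda^{-1}$. All derivatives satisfy the first bound. By construction $(D_s-\omega)\phi^\pm=g$, so $P\phi^\pm=\widetilde m_jF$.

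The function $v_j$ is tight, being the convolution of $v$ with a Schwartz function. Hence
$$\frac1S\int_{S\leq|s|\leq2S}\|v_j(s)\|_{\cH_S}\,ds\lesssim\sup_t\|v_j(t)\|_{L^2(r\geq S)}\to0\qquad\text{as }S\to\infty.$$
We solve~\eqref{eqn:ode} by Duhamel's formula starting from a point $s_1$, average over $S\leq\pm s_1\leq2S$, and let $S\to\infty$. This gives $v_j=D_x^2\phi^\pm$ for both signs.

\emph{Independence of the choices.} Suppose $D_x^2h=Ph=0$. Then $h=h_0(t,y)+xh_1(t,y)$ with $\partial_y^2h_1=0$ and $\partial_y^2h_0=\partial_th_1$, so $h$ is a polynomial in $z$. The difference $\phi^+-\phi^-$ is such a polynomial, and it lies in $\cH_1$ for each $s$, so it vanishes. Call the common value $\phi_e$. By~\eqref{eqn:slice}, the $L^2$ norm of $\phi_e$ on $[t_0,t_0+1]\times\{r\leq R\}$ is $O_\lambda(R^{1/2})$. The polynomial $\phi_{e_1}-\phi_{e_2}$ must therefore vanish as well, and we set $\phi_j=\phi_{e_1}=\phi_{e_2}$. At each point of $\Omega_R$ we have $\jBra{z\cdot e}\sim R$ for $e=e_1$ or $e=e_2$. Integrating the square of the second bound in~\eqref{eqn:slice} in $s$, for both directions, gives~\eqref{eqn:far} for $\phi_j$.

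\emph{The case $\lambda\geq1$.} Now $|\zeta|\lesssim\lambda$ on $\Sigma$, and~\eqref{eqn:id1} gives $|X|\gtrsim1$ wherever $|\tau|\sim\lambda$ and $|P|\ll1$. We cover $\Sigma$ by $O(\lambda^C)$ balls of radius $\lambda^{-C}$, and on the support of $m_0$ we have $|P|\gtrsim\lambda^{-C}(1+|\zeta|^2+\xi^4)$. Every multiplier above then lies in $S(1)$ with bounds that are polynomial in $\lambda$, and $|\nabla\omega|\lesssim\lambda^C$. The same argument applies for all $R\geq1$, with the loss of a power of $\lambda$.
\end{proof}

\section{Carleman estimates}\label{sec:carl}

\subsection{Polynomial weights}
The first estimate holds at all time frequencies, including $\tau=0$, and for all powers $N\geq1$.

\begin{prop}\label{prop:poly}
There are absolute constants $C_0,C$ with the following property. If $N\geq1$, $0<\delta\leq1$, and $\phi$ is a test function supported in $r\geq C_0N^4$, then
$$\|r^ND_x^2\phi\|+\|r^NB\phi\|+\frac\delta N\left(\|r^{N-\delta}\nabla_z\phi\|+\|r^{N-1-\delta}\phi\|\right)\leq C\|r^{N+1}P\phi\|.$$
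\end{prop}
\begin{proof}
Let $R=C_0N^4$, $h=r^N\phi$, and
$$\cF=\|r^{N+1}P\phi\|,\qquad\cG=\|Bh\|+\|D_x^2h\|+\|r^{-1}\mathcal Mh\|.$$
Since $r^{-1}z\cdot D=-i\partial_r$, the definition of $\mathcal M$ gives $\|\partial_rh\|\lesssim\cG$. Hardy's inequality $\delta\|r^{-1-\delta}h\|\leq\|r^{-\delta}\partial_rh\|$ then yields
\begin{equation}\label{eqn:hardy}
\delta\|r^{-1-\delta}h\|\lesssim\cG,\qquad\|r^{-2}h\|\lesssim R^{-1}\cG,\qquad\|r^{-1}D_xh\|\lesssim R^{-1/2}\cG.
\end{equation}
For the last bound we used $\|r^{-1}D_xh\|^2\lesssim\|r^{-2}h\|(\|D_x^2h\|+\|r^{-2}h\|)$, which follows by integration by parts.

We have $r^NDr^{-N}=D+iNr^{-2}z$ and, in two dimensions, $r^N(-\Delta)r^{-N}=-\Delta+2Nr^{-1}\partial_r-N^2r^{-2}$. Therefore
$$r^NPr^{-N}=P+iNr^{-2}\mathcal M-N^2r^{-2}+E,\qquad E=\sum_{k=0}^2e_k(z)D_x^k,\quad|e_k|\lesssim(N/r)^{4-k}.$$
Pairing with $\mathcal Mh$ and using~\eqref{eqn:mourre}, we obtain
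\begin{align*}
\im\langle r^NP\phi,\mathcal Mh\rangle={}&\tfrac12\|Bh\|^2+6\|D_x^2h\|^2+N\|r^{-1}\mathcal Mh\|^2\\
&-N^2\im\langle r^{-2}h,\mathcal Mh\rangle+\im\langle Eh,\mathcal Mh\rangle.
\end{align*}
The left side is at most $\cF\cG$. By~\eqref{eqn:hardy}, the last term is bounded by $\|rEh\|\cG\lesssim N^4R^{-1}\cG^2$. In the term with coefficient $N^2$, the part $2z\cdot D$ of $\mathcal M$ contributes $\int r^{-1}\partial_r|h|^2\,dz\,dt=0$, and the part $-xD_t$ contributes nothing because $r^{-2}xD_t$ is symmetric. After one integration by parts, the remaining part $4xD_x^3-6iD_x^2$ contributes
$$O\big(N^2(\|r^{-1}D_xh\|+\|r^{-2}h\|)\|D_x^2h\|\big)=O(N^2R^{-1/2}\cG^2).$$
If $C_0$ is large, both errors can be absorbed, and $\cG\lesssim\cF$. Commuting $r^N$ past $D_x^2$ and $B$ and using~\eqref{eqn:hardy} again, we get
$$\|r^ND_x^2\phi\|+\|r^NB\phi\|+\delta\|r^{N-1-\delta}\phi\|\lesssim\cF.$$

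It remains to bound the gradient. By~\eqref{eqn:id2}, $-\Delta\phi=P\phi+3D_x^4\phi-D_xB\phi$. We pair this with $r^{2N-2\delta}\phi$ and integrate by parts, twice in the term $D_x^4\phi$ and once in the terms $\Delta\phi$ and $D_xB\phi$. Since $N^2\leq r$ on the support, the bounds just proved give
$$\|r^{N-\delta}\nabla_z\phi\|^2\lesssim N\delta^{-1}\cF\left(\cF+\|r^{N-\delta}\nabla_z\phi\|\right),$$
which completes the proof.
\end{proof}

If we do not keep track of the constants, we can drop the support condition.

\begin{cor}\label{cor:global}
Let $N\geq1$ and $0<\delta\leq1/2$. For every test function $\phi$,
$$\|\jBra{z}^N(D_x^2\phi,B\phi)\|+\|\jBra{z}^{N-\delta}\nabla_z\phi\|+\|\jBra{z}^{N-1-\delta}\phi\|\lesssim_{N,\delta}\|\jBra{z}^{N+1}P\phi\|.$$
\end{cor}
\begin{proof}
Denote the two sides by $\cG$ and $\cF$. Proposition~\ref{prop:poly}, a cutoff and~\eqref{eqn:comm} give $\cG\lesssim\cF+\|\cD\phi\|_{L^2(r\leq R_1)}$ for some $R_1=R_1(N)$. Since $|\mathcal M\phi|\lesssim\jBra{z}|\cD'\phi|$, identity~\eqref{eqn:mourre} gives $\|B\phi\|^2+\|D_x^2\phi\|^2\lesssim\cF\cG$. By~\eqref{eqn:id2},
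$$\|\nabla_z\phi\|^2\leq|\langle P\phi,\phi\rangle|+3\|D_x^2\phi\|^2+\|B\phi\|\|\nabla_z\phi\|,$$
so $\|\cD'\phi\|^2\lesssim\cF\cG$. Finally, Poincar\'e's inequality on a disk of radius $R_2\geq R_1$, together with $\|\jBra{z}^{-1/2}\phi\|\leq\cG$, gives
$$\|\phi\|_{L^2(r\leq R_1)}\lesssim R_2\|\nabla_z\phi\|+R_1R_2^{-1/2}\cG.$$
Taking $R_2$ large, we find $\cG\lesssim\cF+(\cF\cG)^{1/2}$.
\end{proof}

\subsection{Anisotropic exponential weights}
For $0<\beta\leq1$, $\sigma>0$, $0<\gamma<1$ and $L\geq1$, define
$$\rho=(\beta^2x^2+y^2)^{1/2},\qquad\Phi_L=\frac{\sigma L}\gamma\left((1+\rho/L)^\gamma-1\right).$$
For fixed $L$ this weight grows like $\rho^\gamma$. We have $\Phi_L\leq\sigma\rho$, and $\Phi_L\to\sigma\rho$ locally uniformly as $L\to\infty$.

\begin{prop}\label{prop:exp}
For each $\theta\in(0,1)$ there is $\kappa=\kappa(\theta)\in(0,1/12]$ with the following property. Suppose that
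\begin{equation}\label{eqn:param}
\beta\sigma\leq\kappa,\qquad1-\gamma\leq(1-\theta)\beta^2.
\end{equation}
Then there are $R_0$ and $C$, independent of $L$, such that for all $\phi\in C_c^\infty(\bbR\times\{r>R_0\})$,
$$\|r^{-1}e^{\Phi_L}D_x^2\phi\|+\|r^{-3}e^{\Phi_L}\cD\phi\|\leq C\|e^{\Phi_L}P\phi\|.$$
\end{prop}

In the rest of this subsection, implicit constants may depend on $\theta,\beta,\sigma,\gamma$, but not on $L$ or on the point under consideration. At a point $z_0\neq0$ we put
$$s=\sigma(1+\rho/L)^{\gamma-1},\qquad q=s/r,\qquad\ell=\nabla\Phi_L=s\nabla\rho,\qquad A=\nabla^2\Phi_L.$$
Then $\beta s\leq|\ell|\leq s\leq\sigma$ and $|\ell_1|\leq\beta s\leq\kappa$. We begin with a pseudoconvexity condition that is uniform in $\tau$.

\begin{lemma}\label{lem:symbol}
Assume~\eqref{eqn:param}, with $\kappa(\theta)$ sufficiently small. For real $(\tau,\zeta)$, let $p=P(\tau,\zeta+i\ell)$, $W=X(\tau,\zeta+i\ell)$, and $\Gamma^2=s^{-2}|p|^2+|W|^2+\xi^4$. Then for some constant $K$,
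\begin{equation}\label{eqn:pc}
AW\cdot\overline W+Kqs^{-2}|p|^2\gtrsim q\Gamma^2.
\end{equation}
Moreover, $s+\xi^2\lesssim\Gamma$, and $s^{|\alpha|-1}|P^{(\alpha)}(\tau,\zeta\pm i\ell)|\lesssim\Gamma$ for all $\alpha$.
\end{lemma}
\begin{proof}
Write $W=U+iY$ with $U,Y$ real, and let $C_1,C_2$ denote absolute constants. We have $Y=(\ell_1(2+12\xi^2-4\ell_1^2),2\ell_2)$, so
\begin{equation}\label{eqn:Y}
|Y|\geq|\ell|\geq\beta s,\qquad\ell_1^4\leq\kappa^2|Y|^2.
\end{equation}
In particular $s\lesssim\Gamma$. Since $|P^{(\alpha)}(\tau,\zeta\pm i\ell)|\lesssim1+\xi^2$ for $|\alpha|\geq2$ and $s\leq\sigma$, the last two claims follow.

We evaluate~\eqref{eqn:id1} at $\zeta+i\ell$ and take real parts. Since $\tau$ is real,
$$\re B^2\geq-(\im B)^2\geq-16(9\xi^4\ell_1^2+\ell_1^6).$$
Also $12\re(\xi+i\ell_1)^4\geq6\xi^4-C_1\ell_1^4$. As $|\ell_1|\leq1/12$, we conclude that
\begin{equation}\label{eqn:U}
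|U|^2\geq|Y|^2+5\xi^4-4|p|-C_2\ell_1^4.
\end{equation}
Next, $\im p=U\cdot\ell+8\xi\ell_1^3$. Using $|\ell_1|\leq\beta s$, this gives
\begin{equation}\label{eqn:tang}
(U\cdot\nabla\rho)^2\leq2s^{-2}|p|^2+128\beta^2\xi^2\ell_1^4.
\end{equation}

With $G=\operatorname{diag}(\beta^2,1)$, the Hessian is
$$A=\frac s\rho\left(G-(1+\nu)\nabla\rho\otimes\nabla\rho\right),\qquad\nu=\frac{(1-\gamma)\rho}{L+\rho}\leq(1-\theta)\beta^2.$$
By Cauchy--Schwarz, $(Y\cdot\nabla\rho)^2\leq GY\cdot Y\leq|Y|^2$, so $(\rho/s)AY\cdot Y\geq-\nu|Y|^2$. Also $(\rho/s)AU\cdot U\geq\beta^2|U|^2-2(U\cdot\nabla\rho)^2$. Adding these and using~\eqref{eqn:tang},
$$\frac\rho{\beta^2s}AW\cdot\overline W\geq|U|^2-(1-\theta)|Y|^2-256\xi^2\ell_1^4-4\beta^{-2}s^{-2}|p|^2.$$
We apply~\eqref{eqn:U} to $(1-\theta/2)|U|^2$, and bound $256\xi^2\ell_1^4$ by $\xi^4$ plus an absolute multiple of $\ell_1^4$. By~\eqref{eqn:Y}, the terms in $\ell_1^4$ total at most $\frac\theta8|Y|^2$ if $\kappa$ is small in terms of $\theta$ alone. Again by~\eqref{eqn:Y}, $4|p|\leq\frac\theta8|Y|^2+O(s^{-2}|p|^2)$. Thus
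$$\frac\rho{\beta^2s}AW\cdot\overline W\geq\frac\theta4|W|^2+\xi^4-O(s^{-2}|p|^2).$$
Since $s/\rho\sim q$, this is~\eqref{eqn:pc}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We localize to balls on which the weight is essentially quadratic, and use the exact identity of Tr\`eves~\cite{Treves} for quadratic weights (see also~\cite{Hormander}). Put
$$\Lambda=sr,\qquad d=r\Lambda^{-1/3}.$$
For $r\geq1$ we have $\Lambda\gtrsim r^\gamma$ uniformly in $L$, so $\Lambda$ is large when $R_0$ is. Note that $qd=s\Lambda^{-1/3}$ and $qd^2=\Lambda^{1/3}$. On the ball $|z-z_0|\leq d$, the quantities $s,q,d$ vary by bounded factors, and $|\nabla^k\Phi_L|\lesssim sr^{1-k}$ for $k\geq1$. Hence $\Phi_L$ differs there by $O(1)$ from its quadratic Taylor polynomial $\Phi_0$ at $z_0$.

\emph{The local estimate.} Suppose $\phi$ is supported in this ball. Let $h=e^{\Phi_0}\phi$ and $Z=D+i\nabla\Phi_0$, so that $e^{\Phi_0}P\phi=P(Z)h$. (We suppress the argument $D_t$, which commutes with everything.) The components of $Z$ commute with each other, and $[Z_j^*,Z_k]=2A_{jk}=O(q)$. Moving the factors $Z^*$ to the right in $P(Z^*)P(Z)$, we obtain
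\begin{equation}\label{eqn:treves}
\begin{split}
\|P(Z)h\|^2={}&\|P(Z^*)h\|^2+2\sum_{j,k}A_{jk}\langle X_j(Z^*)h,X_k(Z^*)h\rangle\\
&+\sum_{|\alpha|\geq2}O\left(q^{|\alpha|}\|P^{(\alpha)}(Z^*)h\|^2\right).
\end{split}
\end{equation}
For any polynomial $\Pi$, the Leibniz rule gives $\Pi(Z^*)=\sum_\alpha c_\alpha(z)\Pi^{(\alpha)}(D-i\ell)$ with $c_0=1$. Here $c_\alpha$ is a polynomial in $A(z-z_0)$ and $A$, and since $q\leq(qd)^2$, it satisfies $|c_\alpha|\lesssim(qd)^{|\alpha|}$ on the ball. The same holds for $\Pi(Z)$, with $D+i\ell$. Regarding $\Gamma$ as a Fourier multiplier, we deduce from Lemma~\ref{lem:symbol} that
\begin{equation}\label{eqn:freeze}
s^{|\alpha|-1}\|P^{(\alpha)}(Z^*)h-P^{(\alpha)}(D-i\ell)h\|\lesssim\Lambda^{-1/3}\|\Gamma h\|.
\end{equation}
In~\eqref{eqn:treves}, we bound the first term on the right from below by $2Kqs^{-2}\|P(Z^*)h\|^2$, which is allowed because $qs^{-2}=\Lambda^{-1}$ is small. We then use~\eqref{eqn:freeze} to replace $Z^*$ by $D-i\ell$ in this term and the next, at a cost of $O(\Lambda^{-1/3}q\|\Gamma h\|^2)$. The terms with $|\alpha|\geq2$ are $O(\Lambda^{-1}q\|\Gamma h\|^2)$. By Plancherel's theorem and~\eqref{eqn:pc}, which is unchanged under $\ell\mapsto-\ell$,
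$$q\|\Gamma h\|^2\lesssim\|P(Z)h\|^2$$
if $R_0$ is large. The Leibniz expansion and Lemma~\ref{lem:symbol} also give $\|Z_1^2h\|+s^{|\alpha|-1}\|P^{(\alpha)}(Z)h\|\lesssim\|\Gamma h\|$. Therefore
\begin{equation}\label{eqn:local}
\|q^{1/2}e^{\Phi_L}D_x^2\phi\|^2+\sum_{|\alpha|\geq1}\|q^{1/2}s^{|\alpha|-1}e^{\Phi_L}P^{(\alpha)}\phi\|^2\lesssim\|e^{\Phi_L}P\phi\|^2,
\end{equation}
where we may now regard $q$ and $s$ as functions of $z$.

\emph{Patching.} Take a partition of unity $\psi_j(z)$ subordinate to such balls, with bounded overlap and $|\nabla^k\psi_j|\lesssim d^{-k}$. Apply~\eqref{eqn:local} to each $\psi_j\phi$ and sum. The commutators $[P,\psi_j]$ produce the terms $\|d^{-|\alpha|}e^{\Phi_L}P^{(\alpha)}\phi\|^2$ with $|\alpha|\geq1$. These can be absorbed, since $d^{-2}=\Lambda^{-1/3}q$ and $d^{-1}\leq s$. Hence~\eqref{eqn:local} holds for all $\phi$ supported in $r>R_0$. Finally, $s\gtrsim r^{-1}$, and each component of $\cD$ is a linear combination of $D_x^2$ and the operators $P^{(\alpha)}$ with $1\leq|\alpha|\leq3$.
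\end{proof}

\subsection{Linear weights}
The last estimate has a constant that tends to zero. As in Kenig, Ruiz and Sogge~\cite{KRS}, we prove it by reducing to an ordinary differential equation.

\begin{prop}\label{prop:linear}
For $\sigma\geq1$ and $\phi\in C_c^\infty(\bbR^3)$,
$$\|e^{\sigma y}D_x^2\phi\|_{L^\infty_xL^2_{t,y}}\lesssim\sigma^{-1/2}\|e^{\sigma y}P\phi\|_{L^1_xL^2_{t,y}}.$$
\end{prop}
\begin{proof}
Take the Fourier transform of $e^{\sigma y}\phi$ in $(t,y)$. By Minkowski's inequality, it suffices to show that for $\eta\neq0$ and all $\tau,x\in\bbR$,
$$\left|\int\frac{\xi^2e^{ix\xi}\,d\xi}{\xi^4+\xi^2-\tau\xi+(\eta+i\sigma)^2}\right|\lesssim\sigma^{-1/2}.$$
Let $a=\max(|\tau|^{1/3},|\eta+i\sigma|^{1/2})\geq\sigma^{1/2}$. After rescaling $\xi$ by $a$, we must show that
\begin{equation}\label{eqn:kernel}
\sup_x\left|\int\frac{\xi^2e^{ix\xi}}{p(\xi)}\,d\xi\right|\lesssim a\sigma^{-1/2},\qquad p(\xi)=\xi^4+a^{-2}\xi^2-\tau_0\xi+\nu_0,
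\end{equation}
where $\tau_0=a^{-3}\tau$ and $\nu_0=a^{-4}(\eta+i\sigma)^2$. Note that $\max(|\tau_0|,|\nu_0|)=1$, that $p'$ is real, and that $p$ has no real zeros.

Fix a small absolute constant $c_0$. Choose a cutoff $\chi$, bounded in $C^2$, which is supported in $\{|\xi|\leq4,\ |p'|\geq c_0\}$ and equals $1$ on $\{|\xi|\leq2,\ |p'|\geq2c_0\}$. Write $\chi\xi^2/p=(\chi\xi^2/p')(p'/p)$. The first factor has an inverse Fourier transform that is bounded in $L^1$. The second is the sum of $(\xi-\xi_k)^{-1}$ over the four roots of $p$, so its inverse Fourier transform is bounded in $L^\infty$. Thus this part of the integral is $O(1)$.

We estimate the rest in absolute value. For $|\xi|\geq2$ we have $|p|\gtrsim\xi^4$, so this region contributes $O(1)$, as does the set where $|\xi|\leq2$ and $|p|\geq c_0$. What remains is $I=\{|\xi|\leq2,\ |p|\leq c_0,\ |p'|\leq2c_0\}$. For $\xi\in I$,
$$\tau_0=4\xi^3+2a^{-2}\xi+O(c_0),\qquad\nu_0=3\xi^4+a^{-2}\xi^2+O(c_0).$$
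If $c_0$ is small, this forces $|\xi|\geq1/10$, and then $\re\nu_0\gtrsim1$. So if $I$ is nonempty, then $|\eta|\gtrsim a^2$, and the constant $|\im p|=2\sigma|\eta|a^{-4}$ is $\gtrsim\sigma a^{-2}$. Since $p''\gtrsim1$ for $|\xi|\geq1/10$, the set $I\cap\{|\re p|\leq\delta\}$ has measure $O(\delta^{1/2})$ for every $\delta>0$. It follows that $\int_I|p|^{-1}\,d\xi\lesssim|\im p|^{-1/2}\lesssim a\sigma^{-1/2}$, which proves~\eqref{eqn:kernel}.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Throughout this section we may assume that $\epsilon<1$.

\subsection{Rapid decay of the time derivative}

\begin{prop}\label{prop:rapid}
Under the hypotheses of Theorem~\ref{thm:linear}, $|\partial^\alpha v|\lesssim_{\alpha,N}\jBra{z}^{-N}$ for all $\alpha$ and $N$.
\end{prop}
\begin{proof}
We will show that for each $a\geq0$,
\begin{equation}\label{eqn:boot}
\|v\|_R\lesssim R^{-a}\quad\Longrightarrow\quad\|v\|_R\lesssim R^{-a-\epsilon/2}.
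\end{equation}
The hypothesis holds for $a=0$, so by iteration it holds for all $a$. The $L^2$ norms of $v$ on unit space-time cubes then decay faster than any power of $\jBra{z}$, and interpolating with the bounds on the derivatives of $v$ proves the proposition.

Assume the hypothesis of~\eqref{eqn:boot}. Then $F=Vv\in\cB$ satisfies $\|F\|_R\lesssim R^{-b}$ with $b=a+1+\epsilon$. Let $v^\lambda$ and $F^\lambda$, for $\lambda\in2^{\mathbb Z}$, be the Littlewood--Paley pieces of $v$ and $F$ in the time variable. Since $v=\partial_tw$ with $w\in\cB$ tight, each $v^\lambda$ is tight, $v=\sum_\lambda v^\lambda$ in $L^\infty_tL^2_z$, and
\begin{equation}\label{eqn:trivial}
\|v^\lambda\|_{L^\infty_tL^2_z}\lesssim_M\min(\lambda,\lambda^{-M})\qquad\text{for every }M.
\end{equation}
Proposition~\ref{prop:far} applies to $v^\lambda$ and $F^\lambda$, up to a constant factor independent of $\lambda$. Fix $N$ with $a+\epsilon/2<N<b-1$, and let $0<\delta\leq1/2$. We claim that
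\begin{equation}\label{eqn:claim}
\|v^\lambda\|_R\lesssim_\delta\lambda^{-2\delta}R^{-N}\qquad\text{for }\lambda\leq1,\ R\geq1.
\end{equation}
Let $R_\lambda=\lambda^{-1-\delta}$. For $R\geq R_\lambda$, the claim follows from~\eqref{eqn:far}. If $R\leq R_\lambda$ and $N\leq1$, it follows from~\eqref{eqn:trivial}, because $\lambda\leq\lambda^{-\delta}R^{-1}$.

Suppose then that $R\leq R_\lambda$ and $N>1$, and let $\phi$ be given by Proposition~\ref{prop:far}(i). Let $\psi(z)$ be a standard cutoff, equal to $1$ for $r\leq2R_\lambda$ and supported in $r\leq4R_\lambda$. Let $\chi=\jBra{(t-t_0)/T}^{-1}$, where $T=KR_\lambda^{1+\delta}$ and $K$ is a large constant. Then $\chi\psi\phi$ is a test function, and
$$P(\chi\psi\phi)=\chi\psi F^\lambda+\chi[P,\psi]\phi+\chi'\partial_x(\psi\phi).$$
We estimate the three terms with the weight $\jBra{z}^{N+1}$. The first is $O(T^{1/2})$ by~\eqref{eqn:window}, since $N+1<b$. The second is $O(T^{1/2}R_\lambda^{N+1-b})=O(T^{1/2})$ by~\eqref{eqn:comm},~\eqref{eqn:far} and $\lambda^{-1}\leq R_\lambda$. Since $|\chi'|\leq\chi/T$, the third is $O(K^{-1}\|\jBra{z}^{N-\delta}\nabla_z(\chi\psi\phi)\|)$. For large $K$ this can be absorbed by the left side of Corollary~\ref{cor:global}, and we obtain
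$$\|\jBra{z}^N\chi v^\lambda\|_{L^2(r\leq2R_\lambda)}\lesssim T^{1/2}.$$
Now $v^\lambda$ is equal to its convolution in time with $\lambda k(\lambda t)$ for a fixed Schwartz function $k$, and $\lambda T\geq1$. By Cauchy--Schwarz,
$$\|\jBra{z}^Nv^\lambda(t_0)\|_{L^2_z(r\leq2R_\lambda)}\lesssim(\lambda T)^{1/2}\lesssim\lambda^{-2\delta}.$$
Since $t_0$ is arbitrary, this proves~\eqref{eqn:claim}.

Choose $\theta\in(0,1)$ with $(1-\theta)N\geq a+\epsilon/2$, and take $\delta=\theta/4$. Interpolating~\eqref{eqn:claim} with~\eqref{eqn:trivial} gives $\|v^\lambda\|_R\lesssim\lambda^{\theta/2}R^{-a-\epsilon/2}$ for $\lambda\leq1$. For $\lambda\geq1$, Proposition~\ref{prop:far}(ii) and~\eqref{eqn:trivial} with $M$ large give $\|v^\lambda\|_R\lesssim\lambda^{-1}R^{-a-\epsilon/2}$. Summing over $\lambda$ yields~\eqref{eqn:boot}.
\end{proof}

\subsection{Unique continuation from infinity}

\begin{prop}\label{prop:uc}
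Suppose $\phi$ is smooth on $\bbR\times\bbR^2$, that $|\partial^\alpha\phi|\lesssim_{\alpha,N}\jBra{z}^{-N}$ for all $\alpha$ and $N$, and that $\phi$ satisfies~\eqref{eqn:ineq}. Then $\phi=0$.
\end{prop}
\begin{proof}
Suppose not. Then $D_x^2\phi\neq0$, because $\phi$ decays in $x$. Since $\phi$ need not decay in time, we cut it off and normalize. Let $\chi\in C_c^\infty(\bbR)$ equal $1$ on $[-1,1]$, and for large $T$ put
$$n_T=\|\chi(t/T)D_x^2\phi\|\gtrsim1,\qquad\phi_T=n_T^{-1}\chi(t/T)\phi.$$
Then $\|D_x^2\phi_T\|=1$, and by~\eqref{eqn:comm},
\begin{equation}\label{eqn:approx}
|P\phi_T|\lesssim\jBra{z}^{-1-\epsilon}|D_x^2\phi_T|+E_T,\qquad\|\jBra{z}^NE_T\|\lesssim_NT^{-1/2}.
\end{equation}
Corollary~\ref{cor:global} with $N=2$ gives
$$\|\jBra{z}^2D_x^2\phi_T\|+\|\cD\phi_T\|\lesssim\|\jBra{z}^{2-\epsilon}D_x^2\phi_T\|+1.$$
Interpolating the right side with $\|D_x^2\phi_T\|=1$, we find that
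\begin{equation}\label{eqn:tight}
\|\jBra{z}^2D_x^2\phi_T\|+\|\cD\phi_T\|\lesssim1.
\end{equation}
For $K\subset\bbR^2$, define
$$\mu(K)=\limsup_{T\to\infty}\|\cD\phi_T\|_{L^2(\bbR\times K)}.$$
This set function is bounded and finitely subadditive. If $\psi(z)$ is a cutoff whose derivatives are $O(1)$, then~\eqref{eqn:comm} and~\eqref{eqn:approx} give
\begin{equation}\label{eqn:cut}
|P(\psi\phi_T)|\lesssim\jBra{z}^{-1-\epsilon}|D_x^2(\psi\phi_T)|+\mathbf 1_{\operatorname{supp}\nabla\psi}|\cD\phi_T|+|\psi|E_T.
\end{equation}
In each step below we let $T\to\infty$ first, with a weight that is either polynomial or bounded on the support of $\psi$. The term $E_T$ therefore never contributes.

\emph{Step 1: stretched exponential decay.} Let $N\geq2$ and $R=C_1N^4$, where $C_1\geq C_0$ is large and independent of $N$. Let $\psi$ vanish for $r\leq R$ and equal $1$ for $r\geq2R$. Apply Proposition~\ref{prop:poly} with $\delta=1$ to $\psi\phi_T$. The first term in~\eqref{eqn:cut} contributes $O(R^{-\epsilon}\|r^ND_x^2(\psi\phi_T)\|)$ and can be absorbed. Hence
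$$\limsup_{T\to\infty}\|r^{N-2}\cD\phi_T\|_{L^2(r\geq2R)}\lesssim N(2R)^{N+1},$$
and so $\mu(\{r\geq4R\})\lesssim NR^32^{-N}$. Since $N$ is arbitrary, there is $c>0$ such that
\begin{equation}\label{eqn:gevrey}
\mu(\{r\geq R\})\lesssim e^{-cR^{1/4}}\qquad\text{for all }R\geq1.
\end{equation}

\emph{Step 2: exponential decay.} Let $\theta,\beta,\sigma,\gamma$ satisfy~\eqref{eqn:param}, and suppose we know that
\begin{equation}\label{eqn:apriori}
\mu(\{R\leq r\leq2R\})\lesssim e^{-R^{\gamma'}}\qquad\text{for some }\gamma'>\gamma.
\end{equation}
We claim that then, for every unit square $K$,
\begin{equation}\label{eqn:upgrade}
\mu(K)\lesssim\sup_K\jBra{z}^3e^{-\sigma\rho}.
\end{equation}
To see this, apply Proposition~\ref{prop:exp} to $\psi\phi_T$, where $\psi$ is supported in $R_1<r<2R$ and equals $1$ for $2R_1\leq r\leq R$. The first term in~\eqref{eqn:cut} can be absorbed if $R_1\geq R_0$ is large, independently of $L$ and $R$. Since $\Phi_L\leq\sigma r$ and $\Phi_L\leq C_Lr^\gamma$, we get
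$$\limsup_{T\to\infty}\|r^{-3}e^{\Phi_L}\cD\phi_T\|_{L^2(2R_1\leq r\leq R)}\lesssim e^{2\sigma R_1}+e^{C_L(2R)^\gamma}\mu(\{R\leq r\leq2R\}).$$
By~\eqref{eqn:apriori}, the last term tends to $0$ as $R\to\infty$. Thus $\mu(K)\lesssim\sup_Kr^3e^{-\Phi_L}$ for $K\subset\{r\geq2R_1\}$, uniformly in $L$. Letting $L\to\infty$ gives~\eqref{eqn:upgrade} for these squares, and for the others it holds because $\mu$ is bounded.

We use this claim twice. First take $\beta=1$, $\gamma=\theta=1/5$ and $\sigma=\kappa(1/5)$. Then~\eqref{eqn:apriori} follows from~\eqref{eqn:gevrey}, and~\eqref{eqn:upgrade} shows that $\mu$ decays exponentially. In particular,~\eqref{eqn:apriori} now holds for every $\gamma'<1$. Next take $\theta=1/2$, $\kappa=\kappa(1/2)$, any $\sigma\geq1$, $\beta=\kappa/\sigma$ and $\gamma=1-\beta^2/2$. We conclude that
\begin{equation}\label{eqn:super}
\mu(K)\lesssim_\sigma\sup_K\jBra{z}^3\exp\left(-(\kappa^2x^2+\sigma^2y^2)^{1/2}\right)\qquad\text{for every }\sigma\geq1.
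\end{equation}

\emph{Step 3: vanishing.} Apply Proposition~\ref{prop:linear} to $\psi\phi_T$, where $\psi$ equals $1$ for $r\leq R$ and is supported in $r\leq2R$. Since $\jBra{x}^{-1-\epsilon}$ is integrable, the first term in~\eqref{eqn:cut} contributes
$$O\left(\sigma^{-1/2}\|e^{\sigma y}D_x^2(\psi\phi_T)\|_{L^\infty_xL^2_{t,y}}\right).$$
We fix $\sigma$ large enough, independently of $R$ and $T$, that this can be absorbed. For the second term we cover $\{R\leq r\leq2R\}$ by unit squares and use~\eqref{eqn:super} with $2\sigma$ in place of $\sigma$. Since $\sigma y-(\kappa^2x^2+4\sigma^2y^2)^{1/2}\leq-\kappa r/2$, we obtain
$$\limsup_{T\to\infty}\|e^{\sigma y}D_x^2(\psi\phi_T)\|_{L^\infty_xL^2_{t,y}}\lesssim R^Ce^{-\kappa R/2}.$$
Letting $R\to\infty$ shows that $D_x^2\phi_T\to0$ in $L^2(\bbR\times K)$ for every compact $K$. By~\eqref{eqn:tight}, it follows that $\|D_x^2\phi_T\|\to0$. This contradicts $\|D_x^2\phi_T\|=1$.
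\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Proposition~\ref{prop:rapid}, $v$ and its derivatives decay rapidly in $z$, uniformly in $t$, and so do $Vv$ and its derivatives. Integrating~\eqref{eqn:lin} in $x$ gives $\partial_y^2\int v\,dx=0$, so $\int v\,dx=0$. Multiplying~\eqref{eqn:lin} by $x$ and integrating then gives $\partial_y^2\int xv\,dx=0$, so $\int xv\,dx=0$. Consequently
$$\phi(t,x,y)=-\int_{-\infty}^x(x-x')v(t,x',y)\,dx'$$
decays rapidly with all its derivatives, and $D_x^2\phi=v$. The function $P\phi-Vv$ decays in $x$ and is annihilated by $D_x^2$, so $P\phi=VD_x^2\phi$. By Proposition~\ref{prop:uc}, $\phi=0$, and hence $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As explained in the introduction, we may take $\bc=(1,0)$ and work with the solution $w$ of~\eqref{eqn:frame}. Interpolating on unit cubes between~\eqref{eqn:hyp} and the bounds on high derivatives shows that every derivative of $w$ is $O(\jBra{z}^{-1-\epsilon/2})$. Thus $w\in\cB$ and $w$ is tight. The derivative $v=\partial_tw$ solves~\eqref{eqn:lin} with $V=f'(w)$, and $|V|\lesssim|w|\lesssim\jBra{z}^{-1-\epsilon}$. By Theorem~\ref{thm:linear}, $w=Q(z)$ does not depend on $t$.

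For the decay of $Q$, which is known for pure powers~\cite{dBS2}, we write
$$\hat Q=\frac{\xi^2}{\xi^4+|\zeta|^2}\,\widehat{f(Q)}$$
and note that every derivative of $f(Q)$ is $O(\jBra{z}^{-2-\epsilon})$. For $|\zeta|\lesssim1$ the multiplier is a symbol of order $0$, so this part of its kernel is $O(\jBra{z}^{-2})$. For $|\zeta|\gtrsim1$ the multiplier has bounded derivatives, so this part acts as a bounded, rapidly decaying kernel applied to $(1-\Delta)^2f(Q)$. Both contributions to $Q$ are $O(\jBra{z}^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modes}]
Such a solution satisfies $P(\tau,\zeta)\hat\psi=\xi^2\widehat{V\psi}$. For fixed $\tau$ and large $|\zeta|$ we have $\xi^2/|P(\tau,\zeta)|\lesssim|\zeta|^{-1}$, so by induction $\psi\in H^k$ for every $k$. Then $w=(i\tau)^{-1}e^{i\tau t}\psi$ belongs to $\cB$ and is tight, and Theorem~\ref{thm:linear} gives $\psi=0$.
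\end{proof}

\begin{thebibliography}{99}

\bibitem{Agmon} S.~Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} 2 (1975).

\bibitem{AM} M.~A. Alejo and C.~Mu\~noz, Nonlinear stability of mKdV breathers, \emph{Comm. Math. Phys.} 324 (2013).

\bibitem{AS} S.~Alexakis and V.~Schlue, Non-existence of time-periodic vacuum space-times, \emph{J. Differential Geom.} 108 (2018).

\bibitem{BKV} R.~Badreddine, R.~Killip and M.~Vi\c{s}an, Asymptotic stability of Benjamin--Ono multisolitons in $L^2(\bbR)$, arXiv:2606.12951.

\bibitem{dBM} A.~de Bouard and Y.~Martel, Non existence of $L^2$-compact solutions of the Kadomtsev--Petviashvili II equation, \emph{Math. Ann.} 328 (2004).

\bibitem{dBS1} A.~de Bouard and J.-C. Saut, Solitary waves of generalized Kadomtsev--Petviashvili equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997).

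\bibitem{dBS2} A.~de Bouard and J.-C. Saut, Symmetries and decay of the generalized Kadomtsev--Petviashvili solitary waves, \emph{SIAM J. Math. Anal.} 28 (1997).

\bibitem{CMPS} R.~C\^ote, C.~Mu\~noz, D.~Pilod and G.~Simpson, Asymptotic stability of high-dimensional Zakharov--Kuznetsov solitons, \emph{Arch. Ration. Mech. Anal.} 220 (2016).

\bibitem{FSWY} H.~Feng, A.~Soffer, Z.~Wu and X.~Yao, Decay estimates for higher order elliptic operators, arXiv:1904.12275.

\bibitem{FR} R.~L. Frank and L.~Read, Direct and inverse scattering for the Benjamin--Ono equation, arXiv:2612.41256.

\bibitem{FH} R.~Froese and I.~Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators, \emph{Comm. Math. Phys.} 87 (1982).

\bibitem{GGM} L.~Gassot, P.~G\'erard and P.~D. Miller, A proof of the soliton resolution conjecture for the Benjamin--Ono equation, arXiv:2601.10488.

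\bibitem{HS} I.~Herbst and E.~Skibsted, Decay of eigenfunctions of elliptic PDE's, arXiv:1306.6878.

\bibitem{Hormander} L.~H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.

\bibitem{Kato} T.~Kato, Growth properties of solutions of the reduced wave equation with a variable coefficient, \emph{Comm. Pure Appl. Math.} 12 (1959).

\bibitem{KM} C.~E. Kenig and Y.~Martel, Asymptotic stability of solitons for the Benjamin--Ono equation, \emph{Rev. Mat. Iberoam.} 25 (2009).

\bibitem{KRS} C.~E. Kenig, A.~Ruiz and C.~D. Sogge, Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators, \emph{Duke Math. J.} 55 (1987).

\bibitem{LW} Y.~Liu and J.~Wei, Nondegeneracy, Morse index and orbital stability of the KP-I lump solution, \emph{Arch. Ration. Mech. Anal.} 234 (2019).

\bibitem{MM} Y.~Martel and F.~Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, \emph{Arch. Ration. Mech. Anal.} 157 (2001).

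\bibitem{MMPP} A.~J. Mendez, C.~Mu\~noz, F.~Poblete and J.~C. Pozo, Long time asymptotics of large data in the Kadomtsev--Petviashvili models, arXiv:2101.08921.

\bibitem{Mourre} E.~Mourre, Absence of singular continuous spectrum for certain self-adjoint operators, \emph{Comm. Math. Phys.} 78 (1981).

\bibitem{Stewart} G.~Stewart, On spatial decay for coherent states of the Benjamin--Ono equation, arXiv preprint (2025).

\bibitem{Tao} T.~Tao, A global compact attractor for high-dimensional defocusing non-linear Schr\"odinger equations with potential, \emph{Dyn. Partial Differ. Equ.} 5 (2008).

\bibitem{Treves} F.~Tr\`eves, Relations de domination entre op\'erateurs diff\'erentiels, \emph{Acta Math.} 101 (1959).

\end{thebibliography}
\end{document}
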